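\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\egen}{\mathrm{e}}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{\textbf{Cantor families of periodic solutions of the resonant
Klein-Gordon equation on $\Sph$ by the contraction principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
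\maketitle

\begin{abstract}
We give a short proof of a theorem of Silimbani: the completely resonant cubic
Klein-Gordon equation on $\Sph$ has arbitrarily many families of small, analytic,
time-periodic solutions whose frequencies fill a set of asymptotically full measure.
No Nash-Moser scheme is needed. After a mean value is subtracted from the
nonlinearity and the unknown is changed by an explicit Fourier multiplier, the
equation becomes a fixed point problem for a bounded cubic map on one Banach space.
\end{abstract}

\tableofcontents

\section{Introduction}

The cubic Klein-Gordon equation
\begin{equation}\label{KG}
-\partial_{tt}\phi+\Delta_{\Sph}\phi-\phi=\phi^3,\qquad \phi:\R\times\Sph\to\R,
\end{equation}
is a model for nonlinear dynamics near anti-de Sitter space-time, see \cite{BCE}.
In this paper we give a short and self-contained construction of its small
time-periodic solutions, for most frequencies $\omega$ slightly larger than $1$.

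There are two obstacles. The eigenvalues of $-\Delta_{\Sph}+1$ are $n^2$, $n\ge1$,
so the solutions bifurcate from an infinite dimensional kernel. Moreover, for almost
every $\omega$ the numbers $\omega^2\ell^2-n^2$, by which one has to divide,
accumulate at zero. These are the \emph{small divisors}.

Chatzikaleas and Smulevici \cite{CS} and Berti, Langella and Silimbani \cite{BLS}
avoid the second obstacle by working, as in \cite{BP}, with a null set of badly
approximable frequencies. Ficek and Maliborski \cite{FM} obtain large solutions with
a rational frequency by a computer-assisted argument. A set of frequencies of
asymptotically full measure was reached by Silimbani \cite{Si}, who adapted the
Nash-Moser method of Berti and Bolle \cite{BB06}. We know of no other proof of that
result. Our aim is to deduce it from the contraction principle.

\subsection{Main Result}

Let $\N=\{0,1,2,\dots\}$. A function on $\Sph$ is \emph{spherically symmetric} if it
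depends only on the distance $x\in[0,\pi]$ from a fixed pole. For such functions
$\Delta_{\Sph}u=u''+2\cot (x)\,u'$, that is
\begin{equation}\label{lap}
\sin x\,(\Delta_{\Sph}-1)u=(u\sin x)''.
\end{equation}
The spherically symmetric eigenfunctions of $-\Delta_{\Sph}+1$ are
$\egen_j(x)=\sin(\omega_jx)/\sin x$, with eigenvalues $\omega_j^2$, where
$\omega_j=j+1$ and $j\in\N$. We state the result in the spaces of \cite{Si}.

\begin{definition}
For $\sigma\ge0$ and $s\in\R$, let $X_{\sigma,s}$ be the space of functions
$u=\sum_{\ell\in\Z,\,j\in\N}u_{\ell,j}e^{i\ell t}\egen_j(x)$ with
$u_{-\ell,j}=u_{\ell,j}\in\R$ and
\[
\|u\|_{\sigma,s}^2:=\sum_{\ell,j}e^{2\sigma|\ell|}\max\{1,|\ell|\}^{2s}\,
\omega_j^4\,u_{\ell,j}^2<\infty .
\]
\end{definition}

\begin{theorem}\label{main}
Fix $s>\frac12$, $\bar\sigma>0$ and $m\in\N$. There are $\eps_0,C>0$, a compact
nowhere dense set $B_\infty\subset[0,\eps_0]$, and curves
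\[
u^{(j)}_\eps=\eps^{1/2}v^{(j)}(\eps),\qquad
v^{(j)}\in C^1([0,\eps_0],X_{\bar\sigma,s}),\qquad j=0,\dots,m,
\]
with the following properties.
\begin{itemize}
\item[(i)] $|[0,\eta]\setminus B_\infty|\le C\eta^{5/4}$ for $0<\eta\le\eps_0$.
In particular $|B_\infty\cap[0,\eta]|/\eta\to1$ as $\eta\to0^+$.
\item[(ii)] For all $\eps\in[0,\eps_0]$ and $j=0,\dots,m$,
\[
u^{(j)}_\eps=\eps^{1/2}\sqrt{\tfrac{4\omega_j}{3}}\cos(\omega_jt)\,\egen_j(x)
+r^{(j)}_\eps,\qquad \|r^{(j)}_\eps\|_{\bar\sigma,s}\le C\eps^{3/2}.
\]
\item[(iii)] For all $\eps\in B_\infty$ and $j=0,\dots,m$, the function
$u^{(j)}_\eps(\sqrt{1+\eps}\,t,x)$ is a $2\pi/\sqrt{1+\eps}$-periodic solution of
\eqref{KG}, real analytic on $\R\times\Sph$.
\end{itemize}
\end{theorem}

Some comments on the statement and on its proof are in order.
\begin{enumerate}
\item Theorem \ref{main} contains the main theorem of \cite{Si}. There the curves
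$u_\eps^{(j)}$ are called $C^1$. Because of the factor $\eps^{1/2}$, at $\eps=0$
this refers to the rescaled curves $v^{(j)}$, and we have made that explicit.
Analyticity in $x$, and the bound on $r_\eps^{(j)}$ with $\bar\sigma$ in place of
$\bar\sigma/2$, come at no extra cost.

\item The proof in \cite{Si} runs a Nash-Moser iteration on nested sets of
parameters. At every step it inverts a linearized operator by Sturm-Liouville
theory, and each iterate is then extended to all parameters. None of this is needed
here. We invert one linearized operator, at $\eps=0$, by an explicit formula. Beyond
calculus and Fourier series we use only the contraction principle and the scalar
implicit function theorem.

\item Several ingredients are borrowed. The one-mode solutions and their
nondegeneracy are in \cite{CS,Si}. The separation of small divisors goes back to
Craig and Wayne \cite{CW}. The shift of the divisors by a mean value, the lower bound
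for the product of two nearby divisors, and the splitting of a divisor into two square
roots are used in \cite{BB06,Si} to invert linearized operators. Our point is that
they can be applied directly to the nonlinear equation. Treating the shift as a free
parameter to be fixed at the end, and cutting off the divisors smoothly, are devices
of the Lindstedt series method of Gentile, Mastropietro and Procesi \cite{GMP}.
Spaces of functions of shorter period are used in \cite{BB03}.
\end{enumerate}

Nash-Moser schemes have been replaced by ordinary fixed point arguments in other
small divisor problems by Delort \cite{De} and by Alazard and Shao \cite{AS}, by means
of paradifferential calculus. Our main estimate is an elementary relative of the
nonlinear smoothing of dispersive equations. The weight and the subtraction of a mean
are modelled on Bourgain \cite{Bo}, see also \cite{ET}. Ambrose and Wright \cite{AW}
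used smoothing against small divisors to prove \emph{non}existence of small periodic
solutions.

\subsection{Ideas of the proof}\label{ideas}

We construct one family at a time, so we fix $j$ and put $q:=\omega_j$. Let
$\omega:=\sqrt{1+\eps}$. By \eqref{lap}, the substitution
$\phi=\eps^{1/2}u(\omega t,x)$, $u=U/\sin x$, turns \eqref{KG} into
\begin{equation}\label{wave}
-\omega^2U_{tt}+U_{xx}=\eps u^2U .
\end{equation}
We regard $U$ as a function on $\T^2=(\R/2\pi\Z)^2$ which is odd in $x$, and even and
$2\pi/q$-periodic in $t$. For $k=(\ell,n)\in\Z^2$ we set
\[
|k|:=|\ell|+|n|,\qquad \lambda_k:=\omega^2\ell^2-n^2,\qquad
E_k:=\cos(\ell t)\sin(nx),
\]
and we let $\cW:=\{k\in\Z^2:|\ell|\neq|n|\}$ and $\cI:=\{k:\ell\in q\N,\ n\ge1\}$.
Note that $\lambda_k=\eps\ell^2$ for $k\notin\cW$. For $\sigma>0$ we work in the
real Banach space
\[
Y_\sigma:=\Big\{U=\sum_{k\in\cI}U_kE_k\ :\
\|U\|_\sigma:=\sum_{k\in\cI}|k|^2e^{\sigma|k|}|U_k|<\infty\Big\}.
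\]
The identity
\begin{equation}\label{dirichlet}
\frac{\sin (nx)}{\sin x}=\sum_{r=0}^{n-1}e^{i(n-1-2r)x}
\end{equation}
shows that $u=U/\sin x$ is continuous, with $\sup|u|\le\|U\|_\sigma$.

Let $[f]$ denote the mean of $f$ over $\T^2$. With $u_i=U_i/\sin x$, define
\begin{equation}\label{defN}
\begin{aligned}
N(U_1,U_2,U_3)&:=u_1u_2U_3-[u_1u_2]U_3-[u_1u_3]U_2-[u_2u_3]U_1,\\
M(U)&:=3[u^2].
\end{aligned}
\end{equation}
Then $N$ is a bounded symmetric trilinear map from $Y_\sigma$ to $C(\T^2)$ which
preserves the symmetries of $U$, and $M$ is a bounded quadratic form. Since
$u^2U=N(U,U,U)+M(U)U$, equation \eqref{wave} is equivalent to the system
\begin{gather}
(\lambda_k-\eps\mu)\,U_k=\eps\,N(U,U,U)_k\qquad\forall k\in\cI,\label{ren}\\
\mu=M(U).\label{mass}
\end{gather}
We solve the \emph{renormalized equation} \eqref{ren} with $\mu$ as a parameter, and
then the scalar equation \eqref{mass}. The mechanism is the following.
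\begin{itemize}
\item For most parameters, division by $\lambda_k-\eps\mu$ costs at most $1/4$ of a
derivative.
\item Because the means have been removed, $N$ moves its input of highest frequency
$k'$ to frequencies $k\ne k'$. For nearby $k\neq k'$, one of
$|\lambda_k|,|\lambda_{k'}|$ is at least of order $\eps|k|$. If the unknown is
weighted by $(1+\lambda_k^2)^{1/4}$, this gains $1/2$ of a derivative.
\end{itemize}
The gain exceeds the loss, so \eqref{ren} is an ordinary fixed point problem.
Section \ref{sec.res} treats the limit $\eps=0$. Section \ref{sec.ren} proves Theorem
\ref{main} from the boundedness of a cubic map, which is established in Section
\ref{sec.cubic}.

\section{Solution of the Resonant System}\label{sec.res}

Let $\Phi_\ell:=E_{(\ell,\ell)}$ for $\ell=q,2q,3q,\dots$, and let $\Phi:=\Phi_q$.
Let $V$ be the closed span of the $\Phi_\ell$, and let $\Pi_V$ be the projection which
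keeps only these modes. If we divide the components of \eqref{ren} along $V$ by $\eps$
and then set $\eps=0$, we obtain the resonant system
\begin{equation}\label{res}
U\in V,\qquad (-\partial_{tt}-\mu)U=\Pi_VN(U,U,U).
\end{equation}

\begin{lemma}\label{onemode}
We have $M(\Phi)=\frac{3q}2$ and
\begin{equation}\label{NPhi}
\Pi_VN(\Phi,\Phi,\Phi)=-\tfrac{3q}{4}\Phi,\qquad
\Pi_VN(\Phi,\Phi,\Phi_\ell)=0\quad\text{for }\ell=2q,3q,\dots
\end{equation}
Consequently, for $\mu>q^2$ the function $\alpha(\mu)\Phi$ solves \eqref{res}, where
\begin{equation}\label{alpha}
\alpha(\mu):=\sqrt{\frac{4(\mu-q^2)}{3q}},\qquad\text{and}\qquad
M(\alpha(\mu)\Phi)=2(\mu-q^2).
\end{equation}
\end{lemma}

\begin{proof}
Write $\beta:=\Phi^2/\sin^2x=\frac12(1+\cos 2qt)F(x)$. By \eqref{dirichlet},
$F=\sin^2(qx)/\sin^2x$ is a trigonometric polynomial of degree $2q-2$ and mean $q$.
Hence $[\beta]=q/2$ and $M(\Phi)=3q/2$.

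Let $\ell,\ell'$ be positive multiples of $q$. Since $\ell+\ell'$ exceeds the degree
of $F$, the coefficient of $\Phi_{\ell'}$ in $\beta\Phi_\ell$ is
\[
4[\beta\Phi_\ell\Phi_{\ell'}]
=\big[(1+\cos2qt)\cos(\ell t)\cos(\ell't)\big]\cdot
\big[F(x)\cos((\ell-\ell')x)\big].
\]
If $\ell\ne\ell'$, the first factor vanishes unless $|\ell-\ell'|=2q$, and in that
case the second factor vanishes. If $\ell=\ell'$, the product is $3q/4$ for $\ell=q$
and $q/2$ for $\ell>q$. Now
\[
N(\Phi,\Phi,\Phi_\ell)=\beta\Phi_\ell-\tfrac q2\Phi_\ell
-2[\Phi\Phi_\ell/\sin^2x]\,\Phi ,
\]
and the last mean is $q/2$ for $\ell=q$ and $0$ otherwise. This gives \eqref{NPhi}.
For $U=\alpha\Phi\neq0$, equation \eqref{res} reads $q^2-\mu=-\frac{3q}4\alpha^2$,
which gives \eqref{alpha}.
\end{proof}

Thus at $\eps=0$ equation \eqref{mass} selects $\mu=2q^2$ and $\alpha=\sqrt{4q/3}$.

\section{Solution of the Renormalized Equation}\label{sec.ren}

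For $\nu\in C^1([0,\eps_0],\R)$ we define the compact set
\begin{equation}\label{cantor}
B(\nu):=\Big\{\eps\in[0,\eps_0]\ :\
|\lambda_k-\eps\nu(\eps)|\ge\tfrac12|k|^{-1/4}\quad\forall k\in\cW\Big\}.
\end{equation}
The main step towards Theorem \ref{main} is the following.

\begin{theorem}\label{curve}
For every $\sigma>0$ there are $\eps_0>0$ and $C^1$ maps $U:[0,\eps_0]\to Y_\sigma$
and $\mu:[0,\eps_0]\to\R$ such that $U(0)=\sqrt{4q/3}\,\Phi$, and $U(\eps)$ solves
\eqref{wave} for all $\eps\in B(0)\cap B(\mu)$.
\end{theorem}

\subsection{The Cubic Map}

The parameter $p=(\eps,\mu)$ ranges over the square
\[
\cO:=\{|\eps|<\tfrac12,\ |\mu-2q^2|<\tfrac12\},\qquad\text{with centre }
p_0:=(0,2q^2).
\]
On $\cO$ we have $\frac12\le\omega\le2$. Since $2q^2$ is not a perfect square, we also
have
\begin{equation}\label{sqrt2}
|\ell^2-\mu|\ge\tfrac12\qquad\forall\ell\in\Z.
\end{equation}
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi(z)=0$ for $|z|\le\frac14$ and
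$\chi(z)=1$ for $|z|\ge\frac12$. For $k=(\ell,n)\in\Z^2$ we define a cut-off version
of $\eps/(\lambda_k-\eps\mu)$ by
\begin{equation}\label{defG}
G_k:=\begin{cases}
\dfrac1{\ell^2-\mu},&k\notin\cW,\\[3mm]
\displaystyle\eps\,\frac{\chi\big(|k|^{1/4}(\lambda_k-\eps\mu)\big)}{\lambda_k-\eps\mu}
\prod_{h\in\cW,\ |h|\le|k|}\chi\big(|h|^{1/4}\lambda_h\big),&k\in\cW,
\end{cases}
\end{equation}
where the quotient is $0$ when its denominator vanishes. We also set
\[
P_k:=(1+\lambda_k^2)^{-1/4}\in(0,1],\qquad Q_k:=G_k/P_k .
\]
These are smooth functions of $p\in\cO$, and they are even in $\ell$ and in $n$. Let
$G,P,Q$ be the corresponding Fourier multipliers, so that $GE_k=G_kE_k$ and so on.
Define the symmetric trilinear map
\begin{equation}\label{defT}
T_p(y_1,y_2,y_3):=Q\,N(Py_1,Py_2,Py_3),
\end{equation}
whose values are a priori formal series in the $E_k$, $k\in\cI$. If $y=T_p(y,y,y)$,
then $U=Py$ satisfies
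\begin{equation}\label{cut}
U=G\,N(U,U,U).
\end{equation}
We write $\cL(Y,Y')$ and $\cL^3(Y,Y')$ for the Banach spaces of bounded linear and
trilinear maps from $Y$ to $Y'$.

\begin{proposition}[Boundedness of the cubic map]\label{bounded}
Let $\sigma>\sigma'>0$. The map $p\mapsto T_p$ is continuous from $\cO$ to
$\cL^3(Y_\sigma,Y_\sigma)$, and of class $C^1$ from $\cO$ to
$\cL^3(Y_\sigma,Y_{\sigma'})$. The map $p\mapsto P$ is of class $C^1$ from $\cO$ to
$\cL(Y_\sigma,Y_{\sigma'})$.
\end{proposition}

We postpone the proof to Section \ref{sec.cubic}.

\subsection{Fixed Point Argument}

\begin{proof}[Proof of Theorem \ref{curve}]
\emph{Step 1: the linearization at $p_0$.}
At $\eps=0$ we have $Q_k=0$ for $k\in\cW$, while $P_k=1$ and $Q_k=(\ell^2-\mu)^{-1}$
for $k\notin\cW$. So $T_{(0,\mu)}$ takes values in $V$, and by Lemma \ref{onemode} the
function $y=\alpha(\mu)\Phi$ solves $y=T_{(0,\mu)}(y,y,y)$. Put
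\[
y_0:=\alpha(2q^2)\Phi=\sqrt{4q/3}\,\Phi,\qquad K:=3T_{p_0}(y_0,y_0,\cdot\,).
\]
The operator $K$ is bounded on each of the spaces $Y_\rho$, $\rho>0$, and its range
lies in $V$. By \eqref{NPhi}, $K\Phi=3\Phi$ and $K\Phi_\ell=0$ for $\ell>q$. Hence the
range of $K^2$ lies in $\R\Phi$, and $K^3=3K^2$. It follows that $I-K$ is invertible on
every $Y_\rho$, with
\[
(I-K)^{-1}=I+K-\tfrac12K^2 .
\]

\emph{Step 2: contraction.}
On $Y_{\sigma+2}$ consider the map
\[
y\longmapsto y-(I-K)^{-1}\big(y-T_p(y,y,y)\big).
\]
By Proposition \ref{bounded}, this map and its differential in $y$ are continuous in
$(p,y)$. For $p=p_0$ it fixes $y_0$ and has zero differential there. So for all $p$
near $p_0$ it is a $\frac12$-contraction of one small closed ball centred at $y_0$.
Its unique fixed point $y(p)$ in this ball solves $y=T_p(y,y,y)$ and depends
continuously on $p$ in $Y_{\sigma+2}$. By uniqueness, $y(0,\mu)=\alpha(\mu)\Phi$ for
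$\mu$ near $2q^2$.

\emph{Step 3: differentiability.}
Subtracting the equations for $y=y(p)$ and $y'=y(p')$ gives
\[
(I-K_{p,p'})(y'-y)=(T_{p'}-T_p)(y,y,y),
\]
where $K_{p,p'}:=T_{p'}(y',y',\cdot\,)+T_{p'}(y',y,\cdot\,)+T_{p'}(y,y,\cdot\,)$.
As an operator on $Y_{\sigma+1}$, $K_{p,p'}$ is continuous in $(p,p')$ and equals $K$
at $(p_0,p_0)$. Thus $I-K_{p,p'}$ is invertible for $p,p'$ near $p_0$, and its inverse
is continuous in $(p,p')$. Since $p\mapsto T_p$ is $C^1$ with values in
$\cL^3(Y_{\sigma+2},Y_{\sigma+1})$, the difference quotients of $y$ converge in
$Y_{\sigma+1}$ to
\[
\partial_py=(I-K_{p,p})^{-1}(\partial_pT_p)(y,y,y),
\]
which is continuous in $p$. By the last statement of Proposition \ref{bounded},
$\mathcal U(p):=Py(p)$ is $C^1$ near $p_0$ with values in $Y_\sigma$. It solves
\eqref{cut}, and $\mathcal U(0,\mu)=\alpha(\mu)\Phi$.

\emph{Step 4: choice of $\mu$.}
The function $g(\eps,\mu):=M(\mathcal U(\eps,\mu))-\mu$ is $C^1$, and
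$g(0,\mu)=\mu-2q^2$ by \eqref{alpha}. The implicit function theorem gives a $C^1$
function $\mu(\eps)$ on some interval $[0,\eps_0]$, with $\mu(0)=2q^2$ and
$g(\eps,\mu(\eps))=0$. Then $U(\eps):=\mathcal U(\eps,\mu(\eps))$ is $C^1$ and
satisfies \eqref{mass} and \eqref{cut}. If $\eps\in B(0)\cap B(\mu)$, all the cutoffs
in \eqref{defG} equal $1$. Hence $(\lambda_k-\eps\mu(\eps))G_k=\eps$ for every $k$,
and \eqref{cut} implies \eqref{ren}.
\end{proof}

\subsection{Measure Estimate and Conclusion}

\begin{proposition}\label{measure}
For every $\nu\in C^1([0,\eps_0],\R)$ there is $C>0$ such that
$|[0,\eta]\setminus B(\nu)|\le C\eta^{5/4}$ for all $\eta\in(0,\eps_0]$.
\end{proposition}

\begin{proof}
We may assume that $\eta$ is small. For $k\in\cW$ put
\[
f_k(\eps):=\lambda_k-\eps\nu(\eps)=\ell^2-n^2+\eps(\ell^2-\nu(\eps)),\qquad
d:=\big||\ell|-|n|\big|\ge1,
\]
and let $Z_k:=\{\eps\in[0,\eta]:|f_k(\eps)|<\frac12|k|^{-1/4}\}$. Suppose that $Z_k$
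is not empty. Since $|\ell^2-n^2|=d|k|\ge1$, we get
$\frac12d|k|\le\eta(\ell^2+\sup|\nu|)$. Hence
\[
1\le d\le C_1\eta|k|,\qquad C_1:=2(1+\sup|\nu|).
\]
For small $\eta$ this forces $|k|$ to be large and $|\ell|\ge(|k|-d)/2\ge|k|/3$.
Therefore $f_k'=\ell^2-(\eps\nu)'\ge|k|^2/10$ on $[0,\eta]$, and
$|Z_k|\le10|k|^{-9/4}$. At most $8$ points $k$ have given values of $r=|k|$ and $d$.
Thus
\[
|[0,\eta]\setminus B(\nu)|\le\sum_{k\in\cW}|Z_k|
\le\sum_{r\ge1/(C_1\eta)}8C_1\eta r\cdot10\,r^{-9/4}\le C\eta^{5/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{curve} with $\sigma=\bar\sigma+1$ and $q=\omega_j$, for
$j=0,\dots,m$. This gives maps $U^{(j)},\mu^{(j)}$ on a common interval $[0,\eps_0]$.
Set
\[
v^{(j)}(\eps):=U^{(j)}(\eps)/\sin x,\qquad
B_\infty:=B(0)\cap B(\mu^{(0)})\cap\dots\cap B(\mu^{(m)}).
\]
The set $B_\infty$ is compact, and (i) follows from Proposition \ref{measure}. It is
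nowhere dense, because $B(0)$ contains no $\eps>0$ for which $\omega=n/\ell$ is
rational.

For $k\in\cI$ we have $E_k/\sin x=\cos(\ell t)\egen_{n-1}(x)$, so
\[
\|E_k/\sin x\|_{\bar\sigma,s}\le e^{\bar\sigma\ell}\max\{1,\ell\}^sn^2
\le C\|E_k\|_\sigma .
\]
Division by $\sin x$ is therefore bounded from $Y_\sigma$ to $X_{\bar\sigma,s}$. Hence
$v^{(j)}$ is $C^1$, and $\|v^{(j)}(\eps)-v^{(j)}(0)\|_{\bar\sigma,s}\le C\eps$. This
is (ii).

By \eqref{dirichlet}, $v^{(j)}(\eps)$ is holomorphic for
$|\operatorname{Im}t|,|\operatorname{Im}x|<\sigma$. It is even and $2\pi$-periodic in
$x$, so it is an analytic function of $(t,\cos x)$, and thus real analytic on
$\R\times\Sph$. For $\eps\in B_\infty$, equations \eqref{wave} and \eqref{lap} give
\eqref{KG} away from the two poles, and hence everywhere by continuity. This is (iii).
\end{proof}

\section{Boundedness of the Cubic Map}\label{sec.cubic}

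It remains to prove Proposition \ref{bounded}. In this section $p\in\cO$ is arbitrary,
and the constants $C$ depend only on $q$ and $\chi$.

\subsection{Analysis of the Small Divisors}

\begin{lemma}\label{divisors}
For all distinct $k,k'\in\Z^2\setminus\{0\}$,
\begin{equation}\label{QP}
|Q_k|\le C|k|^{1/4},\qquad |Q_k|\,P_{k'}\le C\,|k-k'|\,|k'|^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h:=k'-k$. Since $|k'|\le2|k||h|$, the second bound follows from
\begin{equation}\label{goal}
|Q_k|P_{k'}\le C|h|^{5/8}|k|^{-1/4}.
\end{equation}
If $k\notin\cW$, then \eqref{sqrt2} gives $|G_k|\le C|k|^{-2}$. As $P_k^{-1}\le C|k|$,
we get $|Q_k|\le C|k|^{-1}$, and both bounds hold.

So assume that $k\in\cW$ and $G_k\ne0$. The first cutoff in \eqref{defG} gives
$|\lambda_k-\eps\mu|\ge\frac14|k|^{-1/4}$. Hence
$P_k^{-2}\le|\lambda_k-\eps\mu|+C\le C|k|^{1/4}|\lambda_k-\eps\mu|$, and
\begin{equation}\label{loss}
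|Q_k|\le\frac{|\eps|}{P_k|\lambda_k-\eps\mu|}\le C|\eps|\,|k|^{1/4}P_k .
\end{equation}
This proves the first bound in \eqref{QP}. It also proves \eqref{goal} when
$|h|>|k|/8$.

Now let $|h|\le|k|/8$. Then
\begin{equation}\label{lambdah}
|\lambda_h|\ge\tfrac14|\eps|\,|h|^{-1/4}.
\end{equation}
For $h\in\cW$ this holds because the product in \eqref{defG} is not zero. For
$h=(h_1,h_2)\notin\cW$ it holds because $\lambda_h=\eps h_1^2$ and $h_1\ne0$.

Factor $\lambda_k=\xi_+(k)\xi_-(k)$, where $\xi_\pm(k):=\omega\ell\pm n$ are linear in
$k$. After applying the same coordinate reflections to $k$, $k'$ and $h$, we may
assume that $\ell,n\ge0$. Then $\xi_+(k)\ge|k|/2$ and $|\xi_+(h)|\le2|h|\le|k|/4$, so
$\xi_+(k')\ge|k|/4$. Therefore
\begin{equation}\label{separation}
|\lambda_k|+|\lambda_{k'}|
\ge\frac{|k|}4\big(|\xi_-(k)|+|\xi_-(k')|\big)
\ge\frac{|k|}4|\xi_-(h)|
\ge\frac{|k|}{8|h|}|\lambda_h| .
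\end{equation}
By the Cauchy-Schwarz inequality, \eqref{separation} and \eqref{lambdah},
\[
(P_kP_{k'})^{-2}=\sqrt{1+\lambda_k^2}\,\sqrt{1+\lambda_{k'}^2}
\ge|\lambda_k|+|\lambda_{k'}|\ge\frac{|\eps|\,|k|}{32\,|h|^{5/4}} .
\]
With \eqref{loss} this gives $|Q_k|P_{k'}\le C|\eps|^{1/2}|h|^{5/8}|k|^{-1/4}$, which
implies \eqref{goal}.
\end{proof}

For the derivatives in $p$, any polynomial bound will do. We have
\begin{equation}\label{deriv}
|\partial_pP_k|+|\partial_pQ_k|\le C|k|^6\qquad\forall k\ne0 .
\end{equation}
Indeed, $\partial_\eps\lambda_k=\ell^2$ gives $|\partial_p(P_k^{\pm1})|\le C|k|^2$. For
$k\notin\cW$, $\partial_pG_k$ is bounded by \eqref{sqrt2}. For $k\in\cW$, the quotient
in \eqref{defG} is $O(|k|^{1/4})$ with derivatives $O(|k|^{5/2})$, because $\chi(z)/z$
and its derivative are bounded. The product has $O(|k|^2)$ factors in $[0,1]$, each
with derivative $O(|k|^{9/4})$. So $|\partial_pG_k|\le C|k|^{9/2}$, and \eqref{deriv}
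follows from $P_k^{-1}\le C|k|$.

\subsection{The Trilinear Estimate}

\begin{lemma}\label{trilinear}
Let $\sigma>0$, and let $a,b,c\in\cI$ with $|a|,|b|\le|c|$. Then
\begin{align}
\|T_p(E_a,E_b,E_c)\|_\sigma
&\le C|c|^{-1/4}\,\|E_a\|_\sigma\|E_b\|_\sigma\|E_c\|_\sigma,\label{T0}\\
\|\partial_pT_p(E_a,E_b,E_c)\|_\sigma
&\le C|c|^{8}\,\|E_a\|_\sigma\|E_b\|_\sigma\|E_c\|_\sigma.\label{T1}
\end{align}
\end{lemma}

\begin{proof}
We expand in the exponentials $e^{i(\ell t+nx)}$, and we call \emph{mass} the sum of
the moduli of the coefficients. The function $E_k$ has mass $1$, and its frequencies
are the reflections $(\pm\ell,\pm n)$ of $k$. Hence
$\|U\|_\sigma=\sum_{k\in\Z^2\setminus\{0\}}|k|^2e^{\sigma|k|}|\widehat U(k)|$, where
$\widehat U(k)$ are the exponential Fourier coefficients.

By \eqref{dirichlet}, $\beta_{ab}:=E_aE_b/\sin^2x$ has mass at most $|a||b|$, and its
frequencies $h$ satisfy $|h|\le|a|+|b|$. The same holds for the other two pairs. By
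\eqref{defN} and \eqref{defT},
\begin{equation}\label{Tabc}
T_p(E_a,E_b,E_c)=P_aP_bP_c\,Q\Big((\beta_{ab}-[\beta_{ab}])E_c
-[\beta_{ac}]E_b-[\beta_{bc}]E_a\Big).
\end{equation}
All the frequencies $k$ which occur here satisfy $|k|\le|a|+|b|+|c|\le3|c|$. So their
weights obey
\begin{equation}\label{weight}
|k|^2e^{\sigma|k|}\le9\,|a|^{-2}|b|^{-2}A,\qquad
A:=\|E_a\|_\sigma\|E_b\|_\sigma\|E_c\|_\sigma .
\end{equation}

The term $(\beta_{ab}-[\beta_{ab}])E_c$ is a sum of exponentials of total mass at most
$|a||b|$. Their frequencies are $k=k'+h$, where $k'$ is a reflection of $c$ and
$0<|h|\le|a|+|b|\le2|a||b|$. It is here that we use the subtraction of the mean, which
excludes $h=0$. Since $P_c=P_{k'}$, Lemma \ref{divisors} gives
$|Q_k|P_c\le C|a||b||c|^{-1/4}$ whenever $k\neq0$. By \eqref{weight}, this term
contributes at most $C|c|^{-1/4}A$ to the norm of \eqref{Tabc}.

By the first bound in \eqref{QP}, the term $[\beta_{ac}]E_b$ contributes at most
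\[
C|a||c|\,|b|^{1/4}\|E_b\|_\sigma\le C|a|\,|c|^{5/4}\|E_b\|_\sigma\le C|c|^{-3/4}A,
\]
and likewise for $[\beta_{bc}]E_a$. This proves \eqref{T0}.

Finally, the expression in the large parentheses in \eqref{Tabc} does not depend on
$p$ and has mass at most $3|c|^2$. So \eqref{T1} follows from \eqref{QP},
\eqref{deriv} and \eqref{weight}, together with $|\partial_pP_k|\le C|k|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
Since $Y_\sigma$ is a weighted $\ell^1$ space, the norm of a multilinear map on it is
the supremum of the norms of its values on the normalized basis vectors. By \eqref{T0}
and symmetry, $T_p$ extends from finite sums to an element of
$\cL^3(Y_\sigma,Y_\sigma)$. The extension agrees with \eqref{defT}, because each
Fourier coefficient of \eqref{defT} is continuous on $Y_\sigma^3$.

Let $T_p^R$ be obtained from $T_p$ by deleting the modes $|k|>R$ from each argument.
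It involves finitely many coefficients, so it is a smooth function of $p$. By
\eqref{T0}, the norm of $T_p-T_p^R$ in $\cL^3(Y_\sigma,Y_\sigma)$ is at most
$CR^{-1/4}$. Thus $p\mapsto T_p$ is a uniform limit of continuous maps.

By \eqref{T1} with $\sigma'$ in place of $\sigma$, for $R'>R$ the norm of
$\partial_p(T^{R'}_p-T^R_p)$ in $\cL^3(Y_\sigma,Y_{\sigma'})$ is at most
$C\sup_{r>R}r^8e^{-(\sigma-\sigma')r}$, which tends to $0$ as $R\to\infty$. So the
derivatives converge uniformly in that space, and $p\mapsto T_p$ is $C^1$ there. The
same truncation argument applies to $P$ in $\cL(Y_\sigma,Y_{\sigma'})$, by $P_k\le1$
and \eqref{deriv}.
\end{proof}

\end{document}
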